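# Complete order-$N^0$ optical conductivity of a semiholographic Weyl semimetal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Weyl fermions that hybridize with a fermionic operator of dimension $3/2<\Delta<5/2$ in a large-$N$ holographic critical system. Earlier work found their effective action to first order in the electromagnetic field, and part of their conductivity at order $N^0$. We obtain the effective action to all orders in source-free fields, and the two-photon vertex for arbitrary momenta. This determines the complete change of the zero-temperature conductivity at order $N^0$, at every frequency. At low frequencies the change is $2\Delta-4$ times the conductivity of free Weyl fermions, and we find the next term in closed form. Both terms change sign at $\Delta=2$. If the bulk metric is dynamical, graviton exchange contributes at the same order, and we evaluate it as a single Mellin–Barnes integral.

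---

*Introduction.—* In a Weyl semimetal the conduction and valence bands cross linearly at isolated nodes, which come in pairs of opposite chirality [1]. At charge neutrality and zero temperature, a noninteracting pair has the optical conductivity $\sigma_0=e^2\omega/12\pi\hbar v$. Weak interactions modify this law by logarithms [2]. Strong interactions can be modeled semiholographically, by coupling the fermions to a conformal field theory (CFT) with $O(N)$ degrees of freedom and a gravitational dual [3,4].

The conductivity of this model was first studied without vertex corrections [5], and the diagrams required by gauge invariance were identified in Ref. [6]. Jacobs, Betzios, Gürsoy and Stoof [7] then computed the one-photon vertex and inserted it in the particle-hole bubble. They found low-frequency terms proportional to $\omega$, $\omega^{6-2\Delta}$ and $\omega^{11-4\Delta}$, with numerically determined prefactors, the first of them negative. They noted that a four-point Witten diagram and bulk loops enter at the same order, and left these and the full frequency dependence open. We know of no later evaluation.

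Related loops are known for gauged unparticles [8] and for gauge couplings in warped extra dimensions [9]. They give logarithmic coefficients that are linear in the fermion dimension, which anticipates the first term of Eq. (2) below. The radial dependence of the gauge field plays no role in those coefficients. It is essential for the rest of the conductivity, where it can reverse the sign of the leading correction.

Our main result is the complete conductivity of the model of Ref. [7],
$$
\sigma(\omega)=\sigma_{\rm CFT}(\omega)+\sigma_0(\omega)\,\Phi(\bar\omega)+O(1/N),\qquad \bar\omega=\omega/\Lambda . \tag{1}
$$
Here $\sigma_{\rm CFT}$ belongs to the decoupled critical system and $\Lambda$ is the hybridization scale. The function $\Phi$ is given for all frequencies by Eq. (18), and tends to $1$ at high frequencies. With $\alpha=5/2-\Delta$, its low-frequency expansion is
$$
\Phi=2\Delta-4+c_1\,\bar\omega^{2\alpha}+O\big(\bar\omega^{\min(4\alpha,2)}|\ln\bar\omega|^3\big), \tag{2}
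$$
$$
c_1=\frac{3\alpha(4+3\alpha)\,\gamma_\alpha}{(1+\alpha)^2(2+\alpha)(3+2\alpha)},\qquad 
\gamma_\alpha=\frac{\Gamma(1-\alpha)^2}{\Gamma(1-2\alpha)} . \tag{3}
$$
Along the way we resum the anomalous magnetic moment of Ref. [7] to all orders in the field. We also compute the extra term that appears when the bulk metric is dynamical.

*Model.—* We set $\hbar=v=1$ and absorb the charge in $A_\mu$. We combine two mirror-image nodes into a four-component field $\chi$, so that each node carries half of the term $\sigma_0\Phi$. The Euclidean kinetic operator is the Hermitian operator $D=\gamma^\mu(-i\partial_\mu+A_\mu)$. As in Ref. [7], $\chi$ couples linearly, with strength $g_f$, to a charged CFT operator $\mathcal O$ of dimension $\Delta$.

Let $\Xi[A]$ be the two-point function of $\mathcal O$ in the background $A$. Higher connected correlators of $\mathcal O$ are suppressed by $1/N$, so integrating out the CFT gives $\chi$ the kernel $D+g_f^2\Xi[A]$. The functional $W=-\ln Z$ is therefore
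$$
W[A]=W_{\rm CFT}[A]-{\rm Tr}\ln\big(D+g_f^2\,\Xi[A]\big)+O(1/N). \tag{4}
$$
The bulk loops mentioned in Ref. [7] are contained in $W_{\rm CFT}$ and do not depend on $g_f$. By conformal invariance they only renormalize the constant $\sigma_{\rm CFT}/\omega$.

The bubble of Ref. [7] results from truncating $\Xi$ at first order in $A$. Because the dressed vertex depends on the loop momentum, this bubble is not transverse by itself. We keep the second-order, or seagull, term as well.

*Holography.—* The operator $\mathcal O$ is dual to a minimally coupled fermion $\Psi$ of mass $M=\Delta-2=\frac12-\alpha$ in the geometry $ds^2=(dz^2+dx^2)/z^2$. We choose the gauge $A_z=0$ and write $\Psi=z^2\psi$, with $\psi=(u,v)$. The Dirac equation becomes $\mathcal H\psi=0$, where
$$
\mathcal H=\begin{pmatrix}D(z)&\partial_z-M/z\\-\partial_z-M/z&-D(z)\end{pmatrix} \tag{5}
$$
and $D(z)$ contains the bulk gauge field. Near $z=0$ the regular solution behaves as $u\simeq z^{-M}u_0$ and $v\simeq z^M\,\Xi u_0$, which defines $\Xi$ [10]. Exchanging $u$ and $v$ shows that $\Xi^{-1}$ is the same object for mass $-M$.

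If $D$ does not depend on $z$, we can diagonalize it. For an eigenvalue $\kappa$, with $k=|\kappa|$, the solution normalized to $u_0=1$ is
$$
\begin{pmatrix}u_\kappa\\ v_\kappa\end{pmatrix}=\frac{2^\alpha k^{1-\alpha}\sqrt z}{\Gamma(1-\alpha)}\begin{pmatrix}K_{1-\alpha}(kz)\\ {\rm sgn}\,\kappa\;K_\alpha(kz)\end{pmatrix}. \tag{6}
$$
It gives $\Xi_\kappa=n_\alpha\,\kappa\,k^{-2\alpha}$, with $n_\alpha=2^{2\alpha-1}\Gamma(\alpha)/\Gamma(1-\alpha)$. We define $\Lambda^{2\alpha}=g_f^2n_\alpha$ and the weight
$$
w_k=\frac{g_f^2\Xi_\kappa}{\kappa+g_f^2\Xi_\kappa}=\frac1{1+(k/\Lambda)^{2\alpha}} . \tag{7}
$$

Now perturb $\mathcal H$ by $\delta\mathcal H$, and let $\psi_0$ be the unperturbed solution. Green's identity gives $\delta\Xi=\int dz\,\psi_0^\dagger\,\delta\mathcal H\,\psi$, so that
$$
\delta\Xi=\int\psi_0^\dagger\,\delta\mathcal H\,\psi_0-\int\psi_0^\dagger\,\delta\mathcal H\,\mathcal H^{-1}\delta\mathcal H\,\psi_0+\dots, \tag{8}
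$$
where $\mathcal H^{-1}$ is taken with $u_0=0$. A change of the gauge field corresponds to $\delta\mathcal H=\tau_3\,\delta\slashed A$, with $\tau_3={\rm diag}(1,-1)$. The two terms are then the three-point and four-point Witten diagrams.

All Bessel integrals below that have a single scale follow from
$$
\int_0^\infty\! dz\,z^{s-1}K_\mu K_\nu=\frac{2^{s-3}}{\Gamma(s)}\prod_{\pm,\pm}\Gamma\Big(\frac{s\pm\mu\pm\nu}2\Big).
$$

*Vertex corrections.—* The bulk Maxwell equation is $z\partial_z(z^{-1}\partial_zA_\nu)+\partial^\mu F_{\mu\nu}=0$. A boundary field with $\partial^\mu F_{\mu\nu}=0$, such as a uniform field, therefore extends into the bulk without any $z$ dependence. Equation (6) applies and gives the exact selfenergy
$$
g_f^2\,\Xi[A]=D\,(\Lambda^2/D^2)^{\alpha}. \tag{9}
$$
This is the minimal substitution used in Ref. [8] and, for Landau levels, in Ref. [11].

We have $D^2=(-i\partial+A)^2+\frac12\sigma^{\mu\nu}F_{\mu\nu}$. To first order in $F$, Eq. (9) thus contains the Pauli term $-\frac14\mu_m\{\slashed k,\sigma^{\mu\nu}\}F_{\mu\nu}$, with $\mu_m=\alpha\Lambda^{2\alpha}k^{-2-2\alpha}$. This is the function $\mu_m(k)$ of Ref. [7]. In a magnetic field $B$ of any strength, $D^2=k_\parallel^2+2nB-\omega^2$. Each Landau pole therefore becomes a branch point at its unshifted energy.

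The Mittag-Leffler function $E_\alpha(-\lambda t^\alpha)$ has the Laplace transform $x^{\alpha-1}/(x^\alpha+\lambda)$. This puts the trace in Eq. (4) in proper-time form [12] and gives the energy density
$$
\frac1{8\pi^2}\int\frac{dt}{t^3}\,(Bt\coth Bt-1)\Big[1-2\alpha+2\alpha E_\alpha\big(-(\Lambda^2t)^\alpha\big)\Big], \tag{10}
$$
up to the usual renormalization of $B^2$.

A spatially uniform oscillating field is not source free, so the conductivity requires more. A transverse mode of momentum $q$ has the radial profile $\mathcal A(z)=qzK_1(qz)$. To treat a perturbation $b(z)\slashed A$ with any profile $b$, we write $v=Ru$. Equation (5) becomes
$$
\partial_zR=2MR/z+RDR-D .
$$
At zeroth order $R=v_\kappa/u_\kappa$. The first-order term $R_1$ between eigenstates $\kappa$ and $\kappa'$ obeys
$$
\partial_z(u_\kappa u_{\kappa'}R_1)=-b\,(u_\kappa u_{\kappa'}-v_\kappa v_{\kappa'})\,\langle\kappa'|\slashed A|\kappa\rangle .
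$$
The one-photon vertex is therefore $\xi\,\langle\kappa'|\slashed A|\kappa\rangle$, where
$$
\xi(\kappa,\kappa')=Y(0),\qquad Y(z)=\int_z^\infty\! dz'\,b\,(u_\kappa u_{\kappa'}-v_\kappa v_{\kappa'}). \tag{11}
$$
The diagonal part of the second-order term obeys $\partial_z(u_\kappa^2R_2)=u_\kappa^2\big(R_1DR_1+b\{R_1,\slashed A\}\,v_\kappa/u_\kappa\big)$. The two-photon vertex is therefore $\sum_{\kappa'}|\langle\kappa'|\slashed A|\kappa\rangle|^2\,\eta(\kappa,\kappa')$, where
$$
\eta(\kappa,\kappa')=-\int_0^\infty\!dz\left[\frac{\kappa'\,Y^2}{u_{\kappa'}^2}+\frac{2\,b\,Y\,v_\kappa}{u_{\kappa'}}\right]. \tag{12}
$$

*Conductivity.—* For transverse $A$ we write the quadratic part of the second term in Eq. (4) as $(24\pi^2)^{-1}\int_q|A|^2q^2P(q)$. Free fermions have $P=-\ln q^2$, and the Kubo formula reads $\Phi={\rm Im}\,P/\pi$ at $q^2=-(\omega+i0)^2$.

We split the profile as $\mathcal A=1+b$, and from here on evaluate Eqs. (11) and (12) with $b=\mathcal A-1$. Then $P=P_0+P_1+P_2$ exactly, where $P_n$ is of order $b^n$. This split isolates all ultraviolet divergences in $P_0$, where they can be regulated gauge invariantly. We measure momenta in units of $q$, so that $b=zK_1(z)-1$ and $w_k=1/(1+\zeta k^{2\alpha})$, with $\zeta=(q/\Lambda)^{2\alpha}$.

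Schwinger's proper-time form of the vacuum polarization [12] states that, at order $A^2$,
$$
{\rm Tr}f(D^2)=\frac1{12\pi^2}\int_q|A|^2q^2\,\big\langle f(q^2k^2)\big\rangle,\qquad
\langle\,\cdot\,\rangle=\int_0^1\!dx\,6x(1-x)\,(\,\cdot\,)\Big|_{k^2=x(1-x)} . \tag{13}
$$
Applying it to the kernel $D+D(\Lambda^2/D^2)^\alpha$ gives, up to a real constant,
$$
P_0=-(1-2\alpha)\ln q^2-2\big\langle\ln(1+\zeta k^{2\alpha})\big\rangle . \tag{14}
$$

By Eq. (8) and the cyclicity of the trace, the term linear in $b$ is $-\int dz\,{\rm Tr}[b\slashed A\,j_z(D)]$, with $j_z=w(u^2-v^2)/\Xi$. This is minus the variation of ${\rm Tr}f_z(D^2)$ under $A\to(1+b)A$, where $f_z(k^2)=-\int_k^\infty j_z\,d\kappa$. Equation (13) then yields
$$
P_1=4\left\langle\int_k^\infty\! d\kappa\;w_\kappa\,\frac{\xi(\kappa,\kappa)}{\Xi_\kappa}\right\rangle . \tag{15}
$$

In the term quadratic in $b$ we may use free eigenstates. Their momenta have moduli $k=|\kappa|$ and $k'=|\kappa'|$ and differ by $q$. Let $\kappa_\pm=\kappa\pm\kappa'$. The component of the loop momentum perpendicular to $q$ satisfies $4k_\perp^2=(1-\kappa_-^2)(\kappa_+^2-1)$, and $d^4k=4\pi k_\perp kk'\,dk\,dk'$. The angular average of the spin trace is
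$$
1+\frac{\frac23k_\perp^2-k_\mu k'_\mu}{\kappa\kappa'}=\frac{(1-\kappa_-^2)(2+\kappa_+^2)}{6\kappa\kappa'} .
$$
Including the factor $24\pi^2/(2\pi)^4$, the measure is
$$
\rho=\frac1{2\pi}\,|1-\kappa_-^2|^{3/2}\,|\kappa_+^2-1|^{1/2}\,(2+\kappa_+^2) \tag{16}
$$
where $k_\perp^2>0$, and zero elsewhere. Expanding the logarithm in Eq. (4) gives
$$
P_2=\int_{-\infty}^\infty\! d\kappa\,d\kappa'\,\rho\left[\frac{w_kw_{k'}\,\xi^2}{2\,\Xi_\kappa\Xi_{\kappa'}}-\frac{w_k\,\eta}{\Xi_\kappa}\right]. \tag{17}
$$

These integrals converge absolutely, even for $w=1$. To see this, note that $|b|\le1$ and that $b=O(z^2\ln z)$ at small $z$. At large $k$, rescaling $z\to z/k$ gives $\xi/\Xi=O(k^{-3}\ln k)$ and $\eta/\Xi=O(k^{-6}\ln^2k)$, while $\int\rho\,d\kappa'=O(k^3)$. Both integrands are thus $O(k^{-3}\ln^2k)$. At small $k$ they are at most $O(1/k)$, because $\int(u_\kappa^2+v_\kappa^2)\,dz=\Xi_\kappa/\kappa$. This is integrable in Eqs. (15) and (17), and the same bound holds at small $k'$.

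The external momentum enters $P_1$ and $P_2$ only through $\zeta$. For $|\arg\zeta|\le\pi\alpha$ we have $|w_k|\le1/\sin\pi\alpha$, so we may continue to real frequencies under the integrals. The result is
$$
\boxed{\;\Phi=1-2\alpha+\frac1\pi\,{\rm Im}\Big[-2\big\langle\ln(1+\zeta k^{2\alpha})\big\rangle+P_1+P_2\Big],\qquad \zeta=e^{-i\pi\alpha}\bar\omega^{2\alpha}.\;} \tag{18}
$$
As $\bar\omega\to\infty$, dominated convergence gives $P_{1,2}\to0$ and hence $\Phi\to1$. As $\bar\omega\to0$, $P_1$ and $P_2$ approach real constants, so $\Phi\to1-2\alpha=2\Delta-4$.

More precisely, $w_k-1+\zeta k^{2\alpha}$ is bounded by a constant times $\min(|\zeta|k^{2\alpha},|\zeta|^2k^{4\alpha})$. Integrating this against $k^{-3}\ln^2k$ shows that the term linear in $\zeta$ exists, and gives the remainder stated in Eq. (2). For $\Delta>2$ the $\zeta^2$ term also converges, and supplies the complete coefficient of $\omega^{11-4\Delta}$ in $\sigma$.

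*Leading correction.—* Conformal symmetry allows us to evaluate the term linear in $\zeta$. We take $\alpha\ne1/2$, and the remaining value follows by continuity. According to Eq. (4) this term is $-g_f^{-2}\,{\rm Tr}(DS)$, where $S=\Xi^{-1}$ is the conformal two-point function for bulk mass $\mu=-M=\alpha-\frac12$.

Define the density $O(y)=\frac12{\rm tr}\{D,S\}(y,y)$, with short-distance singularities subtracted. These singularities have noninteger exponents, so the subtraction is unique and covariant. It changes ${\rm Tr}(DS)=\int O$ only by terms polynomial in $q$. The derivative in $O$ acts antisymmetrically on the two arguments of $S$, which makes $O$ a scalar primary of dimension $4+2\alpha$.

At order $A^2$, $O$ is determined by the parity-even correlator of a scalar primary with two conserved currents, which is unique up to a constant [13]. The noninteger dimension excludes contact terms, including products of a local operator with a current two-point function. We can therefore represent $O$ by a bulk contact diagram,
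$$
O(y)=C\int d^5x\sqrt g\;\mathsf K(x,z;y)\,\tfrac12F_{MN}F^{MN}, \tag{19}
$$
where $\mathsf K$ is the scalar bulk-to-boundary propagator. At boundary momentum $Q$ it equals $z^{-2\alpha}+\dots+\lambda(Q)z^{4+2\alpha}+\dots$, with $\lambda=(Q/2)^{2\nu}\Gamma(-\nu)/\Gamma(\nu)$ and $\nu=2+2\alpha$. The radial integrals that occur are
$$
I(s)=\int_0^\infty\! dz\,z^{s+1}(K_0^2+K_1^2)=\frac{2^{s-1}\,\Gamma(s/2)\,\Gamma(1+s/2)^3}{\Gamma(1+s)}, \tag{20}
$$
where continuation to negative $s$ drops a power divergence. Per unit $|A|^2$ and at $q=1$, Eq. (19) gives
$$
{\rm Tr}(DS)=C\,I(-2\alpha),\qquad O(Q)\big|_{\rm nonanalytic}\simeq C\,\lambda(Q)\,I(4+2\alpha). \tag{21}
$$

We fix $C$ by computing the second quantity directly. We choose $A$ with Fourier support away from $q=0$, and average it over rotations and reflections. The nonanalytic term in $Q$ describes $O(y)$ far from the field. It comes from the part of $\delta S$ that is nonanalytic in both fermion momenta.

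The free solution is $\psi_0=\psi_a+\psi_bS_0$, where $S_0=\slashed k\,k^{2\alpha-2}/n_\alpha$. The functions $\psi_{a,b}$ are analytic in $k$, and
$$
\psi_b=z^\mu\,(-z\slashed k/2\alpha,\;1)+O(k^2).
$$
The required part of $\delta S$ is thus $S_0\mathcal VS_0$. Here $\mathcal V$ is the second term of Eq. (8), with $\psi_0$ replaced by $\psi_b$ and with the full profile $\mathcal A$.

As in Ref. [14], we evaluate the exchange by solving a differential equation. For polarization $\epsilon$ and $k=0$, substitution in Eq. (5) shows that
$$
\psi_1\equiv-\mathcal H^{-1}\tau_3\mathcal A\slashed\epsilon\,\psi_b=z^\mu(\slashed\epsilon f',\,-\slashed q\slashed\epsilon f),\qquad -f''-\frac{2\mu}zf'+f=zK_1 .
$$
The solution with $u_0=0$ is $f=z^2K_2(z)/(2+2\alpha)$.

The term of order $k^0$ in $\mathcal V$ vanishes on averaging. At order $k$ there is a contribution from the two factors $\psi_b$, and a contribution $\int\psi_1^\dagger\tau_3\slashed k\,\psi_1$ from $\mathcal H^{-1}$. Together they give
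$$
\mathcal V=\frac{J\,\slashed k}{2\alpha(1+\alpha)}+\frac{J\,\slashed\epsilon\slashed k\slashed\epsilon}{4(1+\alpha)^2}-\slashed\epsilon\slashed q\slashed k\slashed q\slashed\epsilon\int dz\,z^{2\mu}f^2
\;\longrightarrow\;\frac{(4+3\alpha)\,J}{8\alpha(1+\alpha)^2}\,\slashed k . \tag{22}
$$
The average replaces $\slashed\epsilon\slashed k\slashed\epsilon$ by $-\slashed k/2$ and removes the third term. The constant is
$$
J=\int_0^\infty dz\,z^{3+2\alpha}K_1^2=\frac{I(4+2\alpha)}{2(1+\alpha)(2+\alpha)} .
$$

It remains to close the loop, with momenta $k$ and $p=k+Q$. The vertex is evaluated at $\bar k=(k+p)/2$. A possible term $\slashed Q$ in $\mathcal V$ gives an integrand odd under $k\leftrightarrow p$ and drops out. The trace is
$$
{\rm tr}[\bar{\slashed k}\slashed p\bar{\slashed k}\slashed k]=3k^2p^2+\tfrac12(k^4+p^4)-\tfrac12Q^2(k^2+p^2).
$$
We use
$$
\int\!\frac{d^4k}{(2\pi)^4}\frac1{k^{2r}p^{2s}}=\frac{\Gamma(2-r)\Gamma(2-s)\Gamma(r+s-2)}{16\pi^2\,\Gamma(r)\Gamma(s)\Gamma(4-r-s)}\,Q^{4-2r-2s}.
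$$
In units of the integral with $r=s=-\alpha$, the three terms contribute $3$, $(2+\alpha)/\alpha$ and $-(6+4\alpha)/\alpha$. Their sum is $-4/\alpha$, so
$$
\int\!\frac{d^4k}{(2\pi)^4}\,{\rm tr}\big[\bar{\slashed k}S_0(p)\bar{\slashed k}S_0(k)\big]=-\frac{8\alpha^3(1+\alpha)}{\pi^2(3+2\alpha)}\,\lambda(Q). \tag{23}
$$
Comparing Eqs. (22) and (23) with Eq. (21), we find
$$
C=-\frac{\alpha^2(4+3\alpha)}{2\pi^2(1+\alpha)^2(2+\alpha)(3+2\alpha)} . \tag{24}
$$
The linear term of $P$ is then $-24\pi^2n_\alpha C\,I(-2\alpha)\,\zeta=-\pi c_1\zeta/\sin\pi\alpha$. Taking the imaginary part establishes Eq. (3).

*Solvable point and checks.—* At $\Delta=2$ we have $u_\kappa=e^{-kz}$ and $v_\kappa={\rm sgn}\,\kappa\;u_\kappa$. Then $Y=0$ for $\kappa\kappa'>0$, so $P_1=0$. For $\kappa\kappa'<0$ the integrand of Eq. (12) is a total derivative, and $\eta=-\frac12{\rm sgn}\,\kappa\;\xi^2$. With $k+k'=\cosh t$, the vertex is $\xi=-2(t\coth t-1)/(\cosh t\sinh^2t)$. Integrating Eq. (17) over $k-k'$ leaves
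$$
P_2=\frac2\zeta\int_0^\infty\!dt\,\frac{(t\coth t-1)^2}{\cosh t}\,H\Big(\cosh t+\frac2\zeta\Big), \tag{25}
$$
where $H(y)=y^2+\frac32-(y^2+2)\sqrt{1-y^{-2}}$ and $\zeta=-i\bar\omega$.

At large $y$ we have $H\simeq9/(8y^2)$, and $\int_0^\infty dt\,(t\coth t-1)^2/\cosh t=\pi/2$. Hence $P_2\simeq9\pi\zeta/32$. This cancels the term $-2\langle k\rangle\zeta=-9\pi\zeta/32$ of $P_0$, confirming the zero of $c_1$ at $\alpha=1/2$. The next order is $P_2\simeq-\frac3{16}\zeta^2\ln^3(1/\zeta)$. Therefore $\Phi\simeq\frac9{32}\bar\omega^2\ln^2\bar\omega$ at $\Delta=2$, which is not a pure power.

The endpoints give two more checks. As $\alpha\to0$, the ratios $\xi/\Xi$ and $\eta/\Xi$ are $O(\alpha)$, so $P_0$ dominates. It gives $c_1\simeq2\alpha$, in agreement with Eq. (3).

As $\alpha\to1$, Eqs. (21) and (24) predict ${\rm Tr}(DS)\simeq-7/[480\pi^2(1-\alpha)^3]$. This pole must arise at large $k$, where $b\simeq-\frac12z^2\ln k$. For mass $1/2$, $k=1$ and the profile $z^2$, Eq. (11) gives
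$$
Y=\tfrac13\big[z^4(K_0^2-K_1^2)+z^3K_0K_1+z^2K_1^2\big]\quad(\kappa'=\kappa),\qquad Y=z^3K_0K_1+z^2K_1^2\quad(\kappa'=-\kappa).
$$
Equation (12) yields $\eta=-2/3$ and $\eta=-2/5$, respectively. With angular weights $1/4$ and $3/4$ these average to $-7/15$. The direct evaluation is thus $-\frac7{15}\cdot\frac4{8\pi^2}\int_1^\infty dk\,k^{2\alpha-3}\,\frac14\ln^2k$, which reproduces the pole.

*Graviton exchange.—* So far the metric was fixed, as in Ref. [7]. If it obeys Einstein's equations, the determinant in Eq. (4) deforms it at order $1/N$, as for other double-trace flows [15]. Since $\sigma_{\rm CFT}=O(N)$, this adds a term $\delta\sigma=O(N^0)$ to Eq. (1).

The deformation is Poincaré invariant, so we can write $ds^2=\ell^2[(1+h(z))^2dz^2+dx^2]/z^2$. We express Newton's constant through the central charge $a=\pi\ell^3/8G_{\rm N}$. The Einstein action per unit volume is
$$
-\frac{6a}{\pi^2}\int \frac{dz}{z^5}\Big[\frac1{1+h}+1+h\Big],
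$$
whose quadratic part is $-(6a/\pi^2)\int dz\,h^2/z^5$.

In Eq. (5), $h$ multiplies both $D$ and $M$ by $1+h$. Equation (8) therefore gives $\delta\Xi=\int dz\,h\,\theta$, with $\theta=\kappa(u^2-v^2)-2Muv/z$. The Dirac equation implies $\partial_z\theta=2Muv/z^2$. The determinant changes by $-4\int_kw_k\,\delta\Xi/\Xi$, and varying the total action with respect to $h$ yields
$$
h(z)=\frac{M\sin\pi\alpha}{6\pi a}\int_0^\infty\!dy\,y^4\,w_{y/z}\int_y^\infty\frac{dy'}{y'}K_\alpha(y')K_{1-\alpha}(y'), \tag{26}
$$
with $w$ as in Eq. (7).

The Maxwell action is proportional to $\int dz\,z^{-1}[\mathcal A'^2/(1+h)+(1+h)q^2\mathcal A^2]$. Its first-order change gives
$$
\frac{\delta\sigma}{\sigma_{\rm CFT}}=\frac2\pi\,{\rm Im}\int_0^\infty\!dy\,y\,h(y/q)\,\big[K_1(y)^2-K_0(y)^2\big].
$$
We insert $w_k=\int\frac{dt}{2\pi i}\,\frac{\pi\,(\Lambda/k)^{2t}}{\alpha\sin(\pi t/\alpha)}$, with $0<{\rm Re}\,t<\alpha$. The integrals then factorize, and taking the imaginary part supplies a factor $\sin\pi t$. The result for all frequencies is
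$$
\frac{\delta\sigma}{\sigma_{\rm CFT}}=\frac{M\sin\pi\alpha}{6\alpha a}\int\!\frac{dt}{2\pi i}\,
\frac{(1-t)\cos\pi t\;\Gamma(1+t)^2\,\Gamma(3-\alpha-t)\,\Gamma(2+\alpha-t)}{(1-4t^2)(3-2t)(5-2t)\sin(\pi t/\alpha)}\;\bar\omega^{-2t}. \tag{27}
$$
The poles at $t=0$ and $t=-\alpha$ give the low-frequency behavior
$$
\frac{\delta\sigma}{\sigma_{\rm CFT}}=\frac1a\left[\frac{M(\frac14-M^2)(\frac94-M^2)}{90}-\frac{\alpha(1+\alpha)\,\gamma_\alpha}{6(3+2\alpha)(5+2\alpha)}\,\bar\omega^{2\alpha}+\dots\right]. \tag{28}
$$
The factor $\gamma_\alpha$ is the same as in Eq. (3), as the uniqueness of the structure (19) requires. The fixed-background model is recovered when $\sigma_{\rm CFT}/(a\sigma_0)\to0$.

*Discussion.—* The four-point diagram changes the response qualitatively. The three-point diagrams alone give a negative term linear in $\omega$ [7]. The complete term is positive for $\Delta>2$ and negative for $\Delta<2$, with or without graviton exchange. It does not depend on $g_f$, and the same factor $2\Delta-4$ multiplies the weak-field $B^2\ln B$ term of Eq. (10).

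The limiting values of $\Phi(0)$ have a simple meaning. As $\Delta\to5/2$, the field $\chi$ has the free dimension in the infrared and $\Phi(0)\to1$. As $\Delta\to3/2$, the operator $\mathcal O$ becomes a free fermion that pairs with $\chi$ and is gapped. This removes one unit from the conductivity of the critical system, and $\Phi(0)\to-1$. The total conductivity stays positive because $\sigma_{\rm CFT}=O(N)$.

For $\Delta<2$ the coefficient $c_1$ is negative. The function $\Phi$ then first falls below its zero-frequency value before it rises to $1$. This dip is caused by the radial profile of the gauge field, since $P_0$ alone gives a monotonic crossover.

Our results hold at zero temperature and charge neutrality, for minimal bulk couplings. We have not treated the marginal value $\Delta=5/2$, or the temperature dependence that was also left open in Ref. [7]. The radial equations carry over to a black-brane background, but the conformal argument leading to Eq. (3) does not.
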